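\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parag}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\e{\mathbf e}\def\ve{\varepsilon}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\cH{\mathcal H}\def\cW{\mathcal W}\def\cS{\mathcal S}\def\cR{\mathcal R}\def\cZ{\mathcal Z}
\def\step#1{\medskip\noindent\emph{#1}\ }

\title{Optimal sets of curvatures in the Grothendieck conjecture\\ for $q$-difference equations}
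\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Di Vizio and Hardouin, a linear $q$-difference system in characteristic zero, with $q$ a parameter, is trivial if its curvatures vanish at all but finitely many roots of unity. We prove that for a system with at most $d$ poles a set of roots of unity of lower density greater than $1-\frac2{3d}$ is enough. This holds in any rank and any characteristic, and the constant is optimal whenever $d$ is a power of $2$.

In characteristic zero we then show that the orders at which the curvature vanishes form a finite union of arithmetic progressions, up to a set of density zero. Finally we determine exactly which sets of orders detect triviality when exceptions of density zero are allowed. Their density can be arbitrarily small.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

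\section*{Introduction}

This paper determines how many curvatures are needed in the $q$-analogue of Grothendieck's conjecture, when $q$ is a parameter. We give two answers. The first is a sharp density threshold, which depends only on the number of poles of the system. The second is a necessary and sufficient condition on a set of roots of unity, which does not depend on the system.

\medskip
Grothendieck's conjecture predicts that a linear differential equation over $\Q(x)$ has only algebraic solutions as soon as almost all its $p$-curvatures vanish. Katz \cite{Ka} turned it into a description of the generic Galois group. B\'ezivin \cite{Be1} proposed a $q$-analogue, and Di Vizio \cite{DV} proved a form of it over number fields. The case of a transcendental $q$ is due to Di Vizio and Hardouin \cite[Theorem 3.1]{DH1}, \cite{DH2}.

To state their result, take a field $k$ of characteristic zero and a system
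$$
Y(qx)=A(x)Y(x),\qquad A\in\GL_\nu(k(q)(x)).
$$
Its curvature at a root of unity $\zeta$ of order $N$ is the value of $A(q^{N-1}x)\cdots A(qx)A(x)$ at $q=\zeta$. It is said to be \emph{zero} if it is the identity matrix. The system is \emph{trivial} if it has a rational fundamental solution. The theorem says that the system is trivial if and only if all but finitely many of its curvatures are zero. To our knowledge, this is still the strongest result available for transcendental $q$.

One cannot replace ``all but finitely many'' by ``infinitely many'': the nontrivial equation $y(qx)=\frac{1+x}{1-x}y(x)$ has zero curvature at every even order. We measure sets of roots of unity by counting their elements of order at most $X$ and dividing by $3X^2/\pi^2$. We say that the system has \emph{at most $d$ poles} if each of $A$ and $A^{-1}$ has a common denominator with at most $d$ nonzero roots, counted with multiplicity. In the body of the paper $k(q)$ is replaced by any finite extension.

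\begin{thmintro}[cf.\ Theorem \ref{thm:density} below]\label{intro:density}
Let $k$ be a perfect field of any characteristic and let $d\ge1$. A system with at most $d$ poles is trivial if its curvature is zero on a set of roots of unity of lower density greater than $1-\frac2{3d}$. In characteristic zero, if $d$ is a power of $2$, a nontrivial equation with $d$ poles attains the density $1-\frac2{3d}$.
\end{thmintro}

Now let $k$ have characteristic zero. Let $V(A)$ be the set of integers $N$ such that the curvature is zero at all the roots of unity of order $N$. It satisfies a theorem of Skolem--Mahler--Lech type.

\begin{thmintro}[cf.\ Theorem \ref{thm:periodic} below]\label{intro:periodic}
The set $V(A)$ is the union of finitely many arithmetic progressions and a set of density zero.
\end{thmintro}

\begin{thmintro}[cf.\ Theorem \ref{thm:test} below]\label{intro:test}
For a set $S$ of positive integers, the following are equivalent.
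\begin{enumerate}
\item Every system such that $S\smallsetminus V(A)$ has density zero is trivial.
\item For all positive integers $D'\mid D$, the set $\{N\in S:\gcd(N,D)=D'\}$ has positive upper density.
\end{enumerate}
\end{thmintro}

For instance, it is enough to test the orders congruent to $0$ or $1$ modulo a fixed prime, or those for which $N\sqrt2$ is within $10^{-9}$ of an integer. It is not enough to test all the orders not divisible by a fixed prime. The same sets $S$ determine the generic Galois group (Corollary \ref{cor:galois}).

\medskip
We add three comments.

\emph{Positive characteristic.} The theorem of \cite{DH1,DH2} is stated in every characteristic, but in characteristic $p$ it needs a further hypothesis. The equation $y(qx)=\frac{1-qx^p}{1-x^p}y(x)$ is nontrivial and all its curvatures are zero. Theorem \ref{intro:density} shows that the statement does hold when $d<\frac23(p+1)$. See Remark \ref{rmk:charp}.

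\emph{Methods and related work.} The proof of Theorem \ref{intro:density} is a quantitative form of the Borel--Dwork argument of \cite{DV,DH1}. Cubic estimates for Hankel determinants of $q$-series, and the use of their cyclotomic factors, come from irrationality proofs \cite{Be2,KRVZ}. For Theorem \ref{intro:periodic} we attach a dual system to a root of unity where the curvature is zero. This construction adapts Krichever's local connection matrices \cite{Kr} and the monodromization of Buslaev and Fedotov \cite{BF}. For Theorem \ref{intro:test} we show that the Birkhoff matrices of the factors of the dual system yield modular forms of negative weight. Modularity of Birkhoff matrices was studied, and proved for $q$-hypergeometric equations, by Garoufalidis and Wheeler \cite{GW}. We also compare the orders $N$ and $Np$ modulo $p$, as in the theory of the Habiro ring \cite{Ha}.

\emph{What is left open.} We do not know whether the exceptional set in Theorem \ref{intro:periodic} is always finite, nor the best constant in Theorem \ref{intro:density} when $d$ is not a power of $2$. We do not treat algebraic values of $q$.

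\section{Notation and definitions}

\begin{parag}{\bfseries The base field.}
Let $k$ be a perfect field and $K$ a finite extension of $k(q)$. For a place $v$ of $K$ trivial on $k$, with residue field $k_v$, set
$$
\log|f|_v=-[k_v:k]\operatorname{ord}_v(f)/[K:k(q)].
$$
The product formula holds, and $\sum_{|q|_v>1}\log|q|_v=1$. The place $v$ is \emph{cyclotomic} if $q$ reduces to a root of unity. We then write $\kappa_v$ for the order of this root, $\phi_v\in k[q]$ for its minimal polynomial, and $\omega(v)=-\log|\phi_v|_v$. If $N$ is invertible in $k$, the weights $\omega(v)$ of the places with $\kappa_v=N$ add up to $\varphi(N)$. The \emph{lower density} of a set $T$ of cyclotomic places is
$$
\liminf_{X\to\infty}\frac{\pi^2}{3X^2}\sum_{v\in T,\ \kappa_v\le X}\omega(v).
$$
It does not change when $T$ is lifted to a finite extension of $K$. The set of all cyclotomic places has density $1$ in characteristic zero and $p/(p+1)$ in characteristic $p$. For sets of integers, density means natural density.
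\end{parag}

\begin{parag}{\bfseries Systems and curvatures.}
We identify the system $Y(qx)=A(x)Y(x)$ with the matrix $A\in\GL_\nu(K(x))$. Its iterates $A_j$, $j\in\Z$, are defined by $A_0=1$ and $A_{j+1}(x)=A_j(qx)A(x)$. A gauge transformation replaces $A$ by $G(qx)A(x)G(x)^{-1}$, with $G\in\GL_\nu(K(x))$. The system is \emph{trivial} if it has a solution in $\GL_\nu(K(x))$. This property is unaffected by extensions of $K$.

The system has \emph{at most $d$ poles} if each of $A$ and $A^{-1}$ is a matrix over $K[x,x^{-1}]$ divided by a polynomial $Q$ with $Q(0)=1$ and $\deg Q\le d$.

``Almost all'' always means all but finitely many. For almost all $v$, the matrices $A^{\pm1}$ are integral for the $v$-adic Gauss norm. If such a place is cyclotomic, $A$ has \emph{zero curvature} at $v$ when $A_{\kappa_v}\equiv1\pmod{\phi_v}$. A gauge transformation affects this condition at finitely many places only. In characteristic zero, $V(A)$ is the set of $N$ such that the curvature is zero at every $v$ with $\kappa_v=N$.
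\end{parag}

\section{Regularity and exponents}

This section is a variant of \cite[\S2]{DH1}. We use the cyclic vector lemma: when $q$ is not a root of unity, every system is gauge equivalent to a companion system \cite[Chapter 1]{DH2}.

\begin{lemma}\label{lem:companion}
Let $\sigma$ be an isometric automorphism of an ultrametric field, and let $C$ be the companion matrix of $\sigma^\nu+a_1\sigma^{\nu-1}+\dots+a_\nu$. If the products $\sigma^{j-1}(C)\cdots\sigma(C)C$ are bounded, then $|a_i|\le1$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $r=\max|a_i|^{1/i}>1$, and adjoin a $\sigma$-invariant variable $\varpi$ of norm $r$. A $\sigma$-invariant diagonal matrix conjugates $C$ to $\varpi C'$, where $C'$ is the companion matrix of the operator with coefficients $a_i\varpi^{-i}$. The reduction of this operator is not a monomial, so it divides no power of $\sigma$. Hence all iterates of $C'$ have norm $1$, and those of $C$ grow like $r^j$.
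\end{proof}

\begin{prop}\label{prop:regular}
Suppose that $A$ has zero curvature on an infinite set $T$. After a finite extension of $K$, a gauge transformation in $\GL_\nu(K[x,x^{-1}])$ makes $A$ regular at $0$, with $A(0)$ invertible and diagonal. Each eigenvalue $\lambda$ of $A(0)$ satisfies $\lambda^{\kappa_v}\equiv1\pmod{\phi_v}$ for almost all $v\in T$. If all the eigenvalues are in $q^\Z$, one can arrange that $A(0)=1$. The same statements hold at $\infty$.
\end{prop}

These eigenvalues are the \emph{exponents} of $A$. They are well defined modulo $q^\Z$.

\begin{proof}
Put $A$ in companion form. For almost all $v\in T$, reduction modulo $v$ preserves the $x$-adic orders of the coefficients $a_i$, and the iterates of the reduced matrix are periodic. By Lemma \ref{lem:companion}, the $a_i$ are regular at $0$. Taking determinants gives $a_\nu(0)\ne0$. So some gauge transformation $G$ takes $A$ into $\GL_\nu(K[[x]])$. By row reduction, $G\in\GL_\nu(K[[x]])\GL_\nu(K[x,x^{-1}])$, and the second factor alone has the same property.

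Now $A(0)^{\kappa_v}\equiv1\pmod{\phi_v}$ for almost all $v\in T$. Put $A(0)$ in Jordan form. As $\kappa_v$ is invertible in $k$, the blocks have size one, and the congruence for $\lambda$ follows. If the eigenvalues are in $q^\Z$, shearing transformations \cite[\S1.1]{Sa} make them all equal to $1$. The new matrix $A(0)$ is diagonalizable for the same reason, so it is the identity.
\end{proof}

\section{The optimal density}

\begin{thm}\label{thm:density}
Let $d\ge1$ and let $A\in\GL_\nu(K(x))$ have at most $d$ poles. If $A$ has zero curvature on a set $T$ of lower density $\delta>1-\frac2{3d}$, then $A$ is trivial.
\end{thm}

\begin{proof}
In Steps 1--3 we assume that $A(0)=1$. Then there is a solution $Y\in\GL_\nu(K[[x]])$ with $Y(0)=1$. Let $y=\sum y_jx^j$ be one of its entries, and put
$$
H_n=\det(y_{i+j+1})_{0\le i,j<n},\qquad
\Delta_n=\prod_{0\le i,j<n}(1-q^{i+j+1}).
$$
Let $m_N(n)$ be the number of pairs $0\le i,j<n$ with $N\mid i+j+1$. By Kronecker's criterion, $y$ is rational if $H_n=0$ for all large $n$. We may remove finitely many places from $T$.

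\step{Step 1. Places with $|q|_v=1$.}
Let $\sigma_q$ be the substitution $x\mapsto qx$, and let $\Sigma$ act on matrices by $\Sigma(G)=G(qx)A(x)$. Put $G_j=\prod_{i<j}(\Sigma-q^i)(1)$ and $(q)_j=\prod_{i=1}^j(1-q^i)$. Then $G_jY=\prod_{i<j}(\sigma_q-q^i)Y$. So, up to sign and a power of $q$, the element $(q)_jy_j$ is the coefficient of $x^j$ in an entry of $G_j$. It follows that $\log|(q)_jy_j|_v\le C_vj$, where $C_v=0$ for almost all $v$.

Modulo $\phi_v$, a product of $\kappa_v$ consecutive factors $\Sigma-q^i$ equals $\Sigma^{\kappa_v}-1$. This is zero if $v\in T$, and then $(q)_jy_j$ is divisible by $\phi_v^{\lfloor j/\kappa_v\rfloor}$. In all cases
$$
\log|y_j|_v\le g(j)+C_vj,\qquad
g(j)=-\log|(q)_j|_v-\mathbf 1_T(v)\,\omega(v)\lfloor j/\kappa_v\rfloor .
$$
The $N$-th cyclotomic polynomial occurs $\lfloor j/N\rfloor$ times in $(q)_j$. Hence $g$ is a nonnegative combination of the functions $\lfloor j/N\rfloor$, and it is superadditive. In particular $g(i+j+1)\le g(n+j)-g(n-1-i)$. Expanding the determinant gives
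$$
\log|H_n|_v\le\sum_{j<n}\big(g(n+j)-g(j)\big)+C_vn^2
=-\log|\Delta_n|_v-\mathbf 1_T(v)\,\omega(v)m_{\kappa_v}(n)+C_vn^2 .
$$
The polynomial $\Delta_n$ has degree $n^3$ and constant term $1$, so
\begin{equation}\label{eq:finite}
\sum_{|q|_v=1}\log|H_n|_v\le n^3-\sum_{v\in T}\omega(v)m_{\kappa_v}(n)+O(n^2).
\end{equation}

\step{Step 2. Places with $|q|_v\ne1$.}
We claim that
\begin{equation}\label{eq:infinite}
\log|H_n|_v\le-\frac{n^3}{3d}\,\big|\log|q|_v\big|+O(n^2).
\end{equation}
Since $Y(q^{-1}x)=A(q^{-1}x)^{-1}Y(x)$, we may assume that $\rho=|q|_v^{-1}>1$. The recursion for its coefficients shows that $Y$ converges on a closed disc of some radius $r_0>0$. Put $r_l=r_0\rho^l$, and write $\|\ \|_r$ for the Gauss norm of radius $r$. Let $Q$ be the denominator of $A^{-1}$ and let $Q_l(x)=\prod_{i<l}Q(q^ix)$.

The identity $Y(x)=A_l(x)^{-1}Y(q^lx)$ shows that $Q_ly$ is analytic on the disc of radius $r_l$. By Proposition \ref{prop:regular}, $A$ is gauge equivalent to a matrix that is regular and invertible at $\infty$. So the same identity gives $\|y\|_{r_l}\le C^{l+1}$. Moreover,
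$$
\|Q_l\|_r\le C^{l}\,r^{dl}\rho^{-dl^2/2}\qquad(r\ge r_l).
$$
Let $l_i=\lfloor i/d\rfloor$. The polynomial $Q_{l_i}$ has degree at most $i$ and constant term $1$. By row and column operations, $H_n$ is the determinant of the matrix whose $(i,j)$ entry is the coefficient of $x^{i+j+1}$ in $Q_{l_i}Q_{l_j}y$. Cauchy's inequality at radius $\max(r_{l_i},r_{l_j})$ bounds this entry by $C_1^n\rho^{-d(l_i^2+l_j^2)/2}$. Since $\sum_{i<n}dl_i^2=n^3/(3d)+O(n^2)$, the claim follows.

\step{Step 3. The product formula.}
If $H_n\ne0$, then \eqref{eq:finite} and \eqref{eq:infinite} give
\begin{equation}\label{eq:main}
\sum_{v\in T}\omega(v)m_{\kappa_v}(n)\le\Big(1-\frac2{3d}\Big)n^3+O(n^2).
\end{equation}
We have $\sum_N\varphi(N)m_N(n)=\sum_{i,j}(i+j+1)=n^3$ and
$$
m_N(n)=\sum_{j\ge1}\max\big(0,\min(jN,2n-jN)\big).
$$
As a function of the real variable $N$, the last sum has slope $\sum_{j\le n/N}j-\sum_{n/N<j\le2n/N}j\le0$. So $m_N(n)$ is nonincreasing in $N$, and it is at most $n^2$. By partial summation, the left side of \eqref{eq:main} is at least $(\delta-o(1))n^3$. Hence $H_n=0$ for large $n$, and $Y$ is rational.

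\step{Step 4. The exponents.}
In general, let $\lambda$ be an exponent of $A$ at $0$. The equation $y(qx)=\frac{1-x}{1-\lambda x}y(x)$ has at most one pole, and its coefficient is $1$ at $x=0$. Its curvature modulo $\phi_v$ is $(1-x^{\kappa_v})/(1-\lambda^{\kappa_v}x^{\kappa_v})$, which equals $1$ for almost all $v\in T$. By Steps 1--3 it has a nonzero rational solution. The divisor of $y(qx)/y(x)$ has degree zero on each $q$-orbit, so $\lambda\in q^\Z$. By Proposition \ref{prop:regular}, we can therefore arrange that $A(0)=1$ without changing $d$.
\end{proof}

\begin{rmk}[Optimality]
Let $k$ have characteristic zero. The equation $y(qx)=\frac{1+x}{1-x}y(x)$ has zero curvature exactly at the even orders, which give density $\frac13$. For $d=2^j\ge2$, consider
$$
y(qx)=\frac{1-q^{d/2}x^d}{1-x^d}\,y(x).
$$
Its curvature at $\zeta$, of order $N$, is zero if and only if $\zeta^{d/2}$ is a power of $\zeta^d$, that is, if and only if $d\nmid N$. Since $\sum_{N\le X,\,d\mid N}\varphi(N)\sim\frac2{3d}\cdot\frac{3X^2}{\pi^2}$, the density is $1-\frac2{3d}$. These equations are nontrivial, because no zero lies in the $q$-orbit of a pole.
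\end{rmk}

\begin{rmk}\label{rmk:charp}
In characteristic $p$, every root of unity $\zeta$ is a power of $\zeta^p$. So all the curvatures of $y(qx)=\frac{1-qx^p}{1-x^p}y(x)$ are zero, although its zero and its pole lie in different $q$-orbits. The reason is that the equality $|(q)_j|_v=|\phi_v|_v^{\lfloor j/\kappa_v\rfloor}$, used for $q$-factorials in \cite[\S1]{DH1}, fails in characteristic $p$ once $j\ge p\kappa_v$. Theorem \ref{thm:density} applies to a cofinite set of places when $\frac p{p+1}>1-\frac2{3d}$, that is, when $d<\frac23(p+1)$.
\end{rmk}

\section{Reductions in characteristic zero}\label{sec:reductions}

From now on $k$ has characteristic zero. A system is defined over a finite extension $K_1$ of $k_0(q)$, where $k_0$ is a purely transcendental extension of $\Q$ of finite transcendence degree. Restriction of scalars from $K_1$ to $k_0(q)$ affects neither triviality nor, up to a finite set, $V(A)$. \emph{So we may assume that $K=k(q)$, with $k\subset\C$ purely transcendental over $\Q$.} Cyclotomic polynomials are irreducible over $k$. Hence a large $N$ lies in $V(A)$ as soon as the curvature is zero at one root of unity of order $N$.

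We write $\e(z)=\exp(2\pi iz)$, $x=\e(z)$ and $q=\e(\tau)$. For a given $D\ge1$ we also write $t=\e(\tau/D)$. Fractions are in lowest terms, with positive denominator. The \emph{curvature at the fraction $c/a$} of a family $A(\tau,x)$ is the matrix $A_a(c/a,x)$.

\begin{defn}
A family $A(\tau,x)$, defined for $\tau$ near $\tau_0\in\Q$, is \emph{admissible at $\tau_0$} if:
\begin{enumerate}
\item each of $A$ and $A^{-1}$ is a polynomial in $x$, with coefficients holomorphic in $\tau$, divided by a product of factors $1-\big(t^jx/\e(z_h(\tau))\big)^D$, where $j\in\Z$ and $1\le h\le g$;
\item the functions $z_h$ are holomorphic, and the numbers $\theta_h=z_h(\tau_0)$ are distinct modulo $\Q$;
\item $A(\tau,0)=A(\tau,\infty)=1$, and the curvature at $\tau_0$ is the identity.
\end{enumerate}
\end{defn}

We use the theorem of Ihara, Serre and Tate \cite[Chapter 8, Theorem 6.1]{La}: an algebraic function of $q$ that takes a root of unity as a value at infinitely many roots of unity has the form $\e(\rho\tau+\rho')$, with $\rho,\rho'\in\Q$.

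\begin{lemma}\label{lem:admissible}
Suppose that $V(A)$ is infinite. Each exponent at $0$ or $\infty$ has the form $\e(\rho\tau+\rho')$ with $\rho,\rho'\in\Q$, and $\rho c+\rho'N\in\Z$ for every fraction $c/N$ with $N\in V(A)$ large. If all the exponents are in $q^\Z$, then after a gauge transformation $A$ is admissible at every fraction whose denominator is a large element of $V(A)$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop:regular} and the theorem just quoted. If the exponents are in $q^\Z$, there are fundamental solutions over $K((x))$ and over $K((1/x))$. A rational matrix that approximates both to high order gives a gauge in which $A(0)=A(\infty)=1$.

The poles of $A^{\pm1}$ are then nonzero algebraic functions of $q$. Near a root of unity $\zeta$ of large order, they are holomorphic and do not vanish, and the coefficients of $A^{\pm1}$ are holomorphic. The ratio of two poles is a root of unity at $\zeta$ only if it has the form $\e(\rho\tau+\rho')$. We choose one pole $\e(z_h)$ in each class modulo such ratios, and take for $D$ a common denominator of all the $\rho,\rho'$.
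\end{proof}

\begin{lemma}\label{lem:descent}
Let $N$ be large. If $Np\in V(A)$ for infinitely many primes $p$, then the curvature at every root of unity $\zeta$ of order $N$ is unipotent.
\end{lemma}

\begin{proof}
Write $A=U/Q$, where the matrix $U$ and the scalar $Q$ are polynomials in $q,x$ over a finitely generated ring $R\subset k$. Let $U_N$ and $Q_N$ be their iterated products at $q=\zeta$. Let $p\nmid N$ be one of the given primes and $\zeta_p$ a root of unity of order $p$. Reduce the identity $A_{Np}(\zeta\zeta_p,x)=1$ modulo a maximal ideal containing $p$, after clearing denominators. As $\zeta_p\equiv1$, we get $(U_N-Q_N)^p=U_N^p-Q_N^p=0$.

So $(U_N-Q_N)^\nu$ vanishes modulo every maximal ideal of $R[\zeta]$ containing $p$, for infinitely many $p$. In a finitely generated domain of characteristic zero, only $0$ has this property.
\end{proof}

\section{Periodicity of the curvatures}

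\begin{thm}\label{thm:periodic}
In characteristic zero, $V(A)$ is the union of finitely many arithmetic progressions and a set of density zero.
\end{thm}

The idea is to interpolate, by holomorphic functions of the order, the curvatures at the roots of unity close to one where the curvature is zero. The proof takes the next three subsections.

\subsection{A zero lemma}

Call an open sector $\cW$ \emph{wide} if its vertex is real, its opening is greater than $\pi$, and $\cW+h\subset\cW$ for all $h>0$. Let $\cH$ be the ring of holomorphic functions $f$ on $\cW$ such that $|f(s)|\le C\exp(|s|^\rho)$ for some $C$ and some $\rho<1$.

\begin{lemma}\label{lem:zero}
Let $\lambda_1,\dots,\lambda_r\in\C$ be distinct modulo $\Q$, and let $f_1,\dots,f_r\in\cH$ be not all zero. The zeros of $\sum f_i(s)\e(\lambda_is)$ have density zero in every increasing arithmetic progression of rational numbers.
\end{lemma}

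\begin{proof}
We may assume that no $f_i$ is zero. Shrink the opening to a value close to $\pi$, and multiply by $\exp(-(e^{-i\theta}(s-s_0))^{\rho})$, where $s_0$ is the vertex, $\theta$ is the direction of the bisector and $\rho<1$ is close to $1$. This makes the $f_i$ bounded.

Suppose that the zeros have positive upper density. By Szemer\'edi's theorem \cite{Sz}, any subset of given positive proportion of a long enough block of integers contains an $r$-term progression. Apply this to blocks of fixed length. We find a rational $h>0$ such that $s,s+h,\dots,s+(r-1)h$ are all zeros, for a set of $s$ of positive upper density. At these points the bounded function
$$
W(s)=\det\big(f_i(s+jh)\,\e(jh\lambda_i)\big)_{1\le i\le r,\ 0\le j<r}
$$
vanishes. If $W\ne0$, the Blaschke condition gives $\sum1/s<\infty$ over its large real zeros. So $W=0$.

By the Phragm\'en--Lindel\"of principle, a nonzero bounded function on a sector of opening greater than $\pi$ cannot decay exponentially along an interior ray. Applied to $\prod f_i$, this gives a real sequence $X\to\infty$ with $\log|f_i(X)|=o(X)$ for all $i$. By Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}, on a disc $|s-X|\le cX$ we have
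$$
f_i'(s)/f_i(s)=\sum_\varrho(s-\varrho)^{-1}+o(1),
$$
where $\varrho$ runs over $o(X)$ zeros of $f_i$. Hence the mean of $\sum_i|f_i'/f_i|$ over this disc tends to $0$. By Fubini's theorem, there is a sequence of points $s$ along which $f_i(s+jh)/f_i(s)\to1$ for all $i$ and all $j<r$. Then $W/\prod f_i$ tends to the Vandermonde determinant of the distinct numbers $\e(h\lambda_i)$. This contradicts $W=0$.
\end{proof}

\subsection{The dual system}\label{subsec:dual}

\begin{defn}
A \emph{chain} of period $D$ is a $D$-periodic sequence $P=(P_j)_{j\in\Z}$ in $\GL_\nu(\C(x))$ such that $P_j(0)=1$ and the $P_j^{\pm1}$ have no poles in $\mathbb P^1$ outside the group $\mu_D$ of $D$-th roots of unity. It is \emph{trivial} if all $P_j=1$. Its curvatures are those of the family
$$
A^P(\tau,x)=P_{D-1}(t^{D-1}x)\cdots P_1(tx)P_0(x).
$$
\end{defn}

Let $A$ be admissible at $\tau_0=-m/n$. Choose $\gamma=\left(\begin{smallmatrix}n'&m'\\n&m\end{smallmatrix}\right)\in\SL_2(\Z)$ and put
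$$
\ve=n\tau+m,\quad \ve'=n'\tau+m'=\frac{n'\ve-1}n,\quad
\tau'=\gamma\tau=\frac{\ve'}\ve,\quad s=\frac1\ve=n'-n\tau',
$$
together with $t'=\e(\tau'/D)$ and $w=\e(sz)$. We regard $A$ as a function of $z$. The group $\Lambda$ of formal expressions $\lambda=j\tau+l$, with $j,l\in\Z$, has basis $\ve,\ve'$. It acts on meromorphic matrices by
$$
(\lambda\cdot\Phi)(z)=A_j(z)^{-1}\Phi(z+\lambda).
$$
If $\Phi$ is invertible and $\ve\cdot\Phi=\Phi$, then $\widetilde A=(\ve'\cdot\Phi)^{-1}\Phi$ is $\ve$-periodic, hence a function of $w$. We view it as a system with parameter $\e(\tau')$ and call it the \emph{dual system}. Its iterates satisfy $(a\ve')\cdot\Phi=\Phi\widetilde A_a^{-1}$.

Suppose that $\tau'=c/a$ and $s>0$. Then $\tau$ is a fraction with denominator $N=an'-cn$, and $a\ve'-c\ve$ acts by multiplication by $A_N^{-1}$. Therefore
\begin{equation}\label{eq:conjugate}
\widetilde A_a=\Phi^{-1}A_N\Phi .
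\end{equation}
In other words, the two systems have conjugate curvatures.

\begin{prop}\label{prop:dual}
After adding suitable elements of $\frac1D\Lambda$ to $z_2,\dots,z_g$, there is a wide sector $\cW$ with the following property. For $s\in\cW$, one can choose $\Phi$ so that $\widetilde A$ is a product, in a fixed order, of the $gD$ matrices
$$
P^h_j\big(s;\,t'^jw/u_h\big),\qquad u_h=\e(sz_h(\tau)),\qquad 1\le h\le g,\quad 0\le j<D.
$$
For each $h$ the index $j$ decreases from left to right, and $P^h(s)$ is a chain. For some $M$, the matrices $(1-x^D)^MP^h_j(s;x)$ are polynomials in $x$ with coefficients in $\cH$.
\end{prop}

\begin{proof}
\emph{Step 1. Separating lines.} As $\ve\to0$, the poles of each $A_j^{\pm1}$ tend to points of
$$
\cS=\bigcup_h\Big(\theta_h+\frac1{nD}\Z\Big).
$$
Choose a direction $\beta$, with $\Im\beta>0$, that is not parallel to a difference of two points of $\cS$. Choose real numbers $c_0<\dots<c_{gD}=c_0+1/n$ so that the lines $c_i+\R\beta$ avoid $\cS$, and exactly one point of $\cS$ lies between two consecutive lines. We may take the first of these points to be $\theta_1$. After changing $z_2,\dots,z_g$, the points are the $\theta_h+j/(nD)$ with $0\le j<D$.

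Fix a small $\alpha>0$. For $|\arg(\beta'/\beta)|\le3\alpha$, we have $\Im\beta'>0$ and the lines $c_i+\R\beta'$ stay at distance at least $\alpha$ from $\cS$. We consider the large $s$ with $-\alpha<\arg(\beta s)<\pi+\alpha$. This region contains a wide sector $\cW$. For each such $s$ we can choose $\beta'$ with $|\arg(\beta'/\beta)|\le2\alpha$ and $\alpha\le\arg(\beta's)\le\pi-\alpha$. We put $\ell_i=c_i+\R\beta'$.

Call a meromorphic solution of $\Phi(z+\ve)=A_n(z)\Phi(z)$ \emph{adapted} to such a line $\ell$ if it is holomorphic and invertible on the strip $\ell+[0,1]\ve$, tends to $1$ at the upper end, and has an invertible limit at the lower end. The two ends correspond to $w=0$ and $w=\infty$, so an adapted solution is unique by Liouville's theorem.

It does not depend on the choice of $\beta'$, and does not change when $\ell$ is translated by $O(\ve)$. Indeed, one passes from one strip to the other by steps $\pm\ve$ that stay away from $\cS$. Since $A_n-1$ decays exponentially in $|\Im z|$, the corresponding product of values of $A_n^{\pm1}$ tends to $1$ at both ends.

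\step{Step 2. Existence of adapted solutions.}
Fix $c=c_i$, and let $\Omega$ be the $\alpha/2$-neighbourhood of the union of the lines $c+\R\beta'$, for $|\arg(\beta'/\beta)|\le3\alpha$. The curvature at $\tau_0$ is the identity, so on $\Omega$
$$
A_n=1+\ve\Theta(z)+O\big(|\ve|^2e^{-2\pi|\Im z|}\big),\qquad\Theta=O\big(e^{-2\pi|\Im z|}\big).
$$
Let $\Psi$ solve $\Psi'=\Theta\Psi$ on $\Omega$, with limit $1$ at the upper end. It has an invertible limit at the lower end, and
$$
G:=\Psi(z+\ve)^{-1}A_n(z)\Psi(z)=1+O\big(|\ve|^2e^{-2\pi|\Im z|}\big).
$$
Write $z=c+\ve\xi$. Let $\psi$ be the real linear form in $\xi$ that vanishes on $\ell_i$ and has $\psi(1)=1$. Its norm is bounded by the choice of $\beta'$. Let $\chi$ be a smooth function, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. On the strip $-\frac13<\psi<\frac43$, put
$$
H(\xi)=1+\chi(\psi(\xi))\big(G(\xi-1)-1\big).
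$$
Then $H(\xi+1)=G(\xi)H(\xi)$ for $|\psi(\xi)|<\frac13$. The matrix $\mu=H^{-1}\bar\partial H$ is supported in $\frac13\le\psi\le\frac23$, so it defines a function on $\C/\Z$. It satisfies $\|\mu\|_\infty=O(|\ve|^2)$ and $\|\mu\|_{L^1}=O(|\ve|)$. Consider the equation
$$
U(\xi)=1-\int_{\C/\Z}\big(\cot\pi(\xi-\xi')+i\big)\,\mu(\xi')U(\xi')\,d^2\xi' .
$$
The integral operator has norm $O(|\ve|)$ on bounded continuous functions. So there is a solution $U=1+O(|\ve|)$. It satisfies $\bar\partial U=-\mu U$, tends to $1$ at the upper end and has a limit at the lower end.

Thus $\Phi_i=\Psi HU$ is holomorphic, and the difference equation extends it to a solution adapted to $\ell_i$. The matrices $\Phi_i^{\pm1}$ are bounded on the strip, uniformly in $s$. Locally in $s$ we may keep $\psi$ fixed, letting $\beta'$ turn with $\ve$. This shows that $\Phi_i$ depends holomorphically on $s$.

\step{Step 3. Factorization.}
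Take $\Phi=\Phi_0$. The solution $\ve'\cdot\Phi_0$ is adapted to $\ell_0-\ve'=\ell_{gD}+O(\ve)$, so it equals $\Phi_{gD}$. Hence
$$
\widetilde A=T_{gD}\cdots T_1,\qquad T_i=\Phi_i^{-1}\Phi_{i-1}.
$$
If $z$ is in the strip of $\ell_{i-1}$ and $z+J\ve$ is in that of $\ell_i$, then
\begin{equation}\label{eq:T}
T_i(z)=\Phi_i(z+J\ve)^{-1}A_n(z+(J-1)\ve)\cdots A_n(z)\,\Phi_{i-1}(z),\qquad J=O(|s|).
\end{equation}
Let $\theta_h+j/(nD)$ be the point of $\cS$ between the two lines, and put $z^*=z_h(\tau)-j\ve'/D$. The poles of $A_n^{\pm1}$ between the lines are bounded in number and in order. They lie in $z^*+\frac\ve D\Z$, at distance $O(|\ve|)$ from $z^*$.

Regard $T_i$ as a function of $y=\e(s(z-z^*))=t'^jw/u_h$. By \eqref{eq:T}, the $T_i^{\pm1}$ have poles only on $\mu_D$, of order at most some $M$. Also $T_i$ equals $1$ at $y=0$ and is invertible at $y=\infty$. We set $P^h_j(s;y)=T_i$.

\step{Step 4. Growth.}
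Let $\eta$ be small, but large compared with $|\ve|$. On the circle $|y|=\exp(2\pi\eta|s|)$, the points $z+l\ve$ are at distance at least $\eta$ from $z^*$. The numerator of $A_n-1$ is $O(|\ve|)$, so the factors in \eqref{eq:T} satisfy $\|A_n-1\|\le C|\ve|\eta^{-M_1}$ for a fixed $M_1$. On this circle we get
$$
\|(1-y^D)^MT_i\|\le C\exp\big(C\eta^{-M_1}+C\eta|s|\big).
$$
Take $\eta=|s|^{-1/(M_1+1)}$. Cauchy's inequalities show that the coefficients lie in $\cH$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:periodic}}

We keep the notation above. Let $\mathcal P$ be either the property of being the identity or that of being unipotent. For a fraction $r=c/a$, let $I(r,\mathcal P)$ be the set of large integers $l$ such that the curvature of $A$ at $\gamma^{-1}(r-lD)$ has property $\mathcal P$. The denominator of this fraction is
\begin{equation}\label{eq:denominator}
an'-cn+lanD .
\end{equation}

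\begin{prop}\label{prop:transfer}~
\begin{enumerate}
\item The set $I(r,\mathcal P)$ is the union of finitely many arithmetic progressions and a set of density zero.
\item Let $s\in\cW$, and suppose that the chains $P^h(s)$ are not all trivial. Then one of the nontrivial ones satisfies the following, for all $r$ and $\mathcal P$: if $I(r,\mathcal P)$ has positive upper density, its curvature at $r$ has property $\mathcal P$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\tau'=r-lD$, the number $t'=\e(r/D)$ is fixed, and $s=s_l$ runs over an arithmetic progression. By \eqref{eq:conjugate}, $l\in I(r,\mathcal P)$ if and only if $\widetilde A_a$ has property $\mathcal P$. After clearing denominators, this is a finite system of equations
$$
\sum_{\mathbf m\in\Z^g}f_{\mathbf m}(s)\,u^{\mathbf m}=0,\qquad f_{\mathbf m}\in\cH,
$$
each a Laurent polynomial in $u=(u_1,\dots,u_g)$. We have $u_h=b_h(s)\e(s\theta_h)$, where $b_h^{\pm1}$ is bounded and holomorphic.

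Finitely many numbers $\mathbf m\cdot\theta$ occur. Split the integers $l$ into residue classes on which $\e(s_l\rho)$ is constant, for every rational difference $\rho$ of two of these numbers. On one class, containing a point $s_*$, each equation becomes
$$
\sum_iF_i(s)\,\e(\lambda_i(s-s_*))=0,\qquad
F_i(s)=\sum_{\mathbf m\cdot\theta\in\lambda_i+\Q}f_{\mathbf m}(s)\,b(s)^{\mathbf m}\,\e(s_*\mathbf m\cdot\theta).
$$
Here the $\lambda_i$ are chosen among the $\mathbf m\cdot\theta$ and represent their classes modulo $\Q$. If all the $F_i$ of all the equations vanish on $\cW$, every large $l$ in the class lies in $I(r,\mathcal P)$. Otherwise, by Lemma \ref{lem:zero}, the class meets $I(r,\mathcal P)$ in a set of density zero. This proves (1).

For (2), choose a $\Q$-linear form $\psi:\C\to\Q$ such that $\psi(1)=0$ and the $\psi(\theta_h)$ are distinct integers. Among the nontrivial chains $P^h(s)$, take the one for which $\psi(\theta_h)$ is least. If $I(r,\mathcal P)$ has positive upper density, then for some class all the $F_i$ vanish on $\cW$. Since $\psi(\mathbf m\cdot\theta)$ is constant in each sum $F_i$, the equations hold at the given $s$ with
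$$
u_{h'}=b_{h'}(s)\,\e(s_*\theta_{h'})\,y^{\psi(\theta_{h'})}\qquad(1\le h'\le g),
$$
for every $y\in\C^*$. Substitute $w=u_hx$ and let $y\to\infty$. The factors that come from the other nontrivial chains tend to their value at $0$, which is $1$. The product tends to the curvature of $P^h(s)$ at $r$, and $\mathcal P$ is a closed condition.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:periodic}]
We may assume that $V(A)$ is infinite. Suppose first that the exponents are in $q^\Z$, and fix a large $n\in V(A)$ as in Lemma \ref{lem:admissible}.

We claim that for every $N$ there are fractions $b/N$ and $-m/n$ in lowest terms, with $0\le m<n$ and $1\le nb+mN\le2n$. Write $n=fn_1$ and $N=fN_1$, with $f=\gcd(n,N)$. Let $\delta\in\{1,2\}$ have the parity of $n_1+N_1$, and consider the integer solutions of $n_1b+N_1m=\delta$. For all of them, $b$ is prime to $N_1$ and $m$ is prime to $n_1$. Modulo a prime $p\mid f$ they fill an affine line. This line contains a point with $bm\ne0$: it misses the origin if $p$ is odd, and it contains $(1,1)$ if $p=2$. By the Chinese remainder theorem, some solution has $bm$ prime to $f$. Adding a multiple of $(N,-n)$ proves the claim.

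For given $m$ and $a=nb+mN$, we have $b/N=\gamma^{-1}(c/a)$ for some $c$ prime to $a$. So finitely many of the progressions \eqref{eq:denominator} cover all large $N$, and Proposition \ref{prop:transfer}(1) applies to each of them.

In general, choose $D_0$ such that the $D_0$-th powers of the exponents lie in $q^\Z$. The $q$-difference system $A'(x)=A_{D_0}(x^{D_0})$ has exponents in $q^\Z$. If $C(x)$ is a curvature of $A$, the corresponding curvature of $A'$ is $C(x^{D_0})^{D_0}$. A matrix of finite order over $\C(x)$ is diagonalizable, with constant eigenvalues. Hence a large $N$ lies in $V(A)$ if and only if $N\in V(A')$ and $\rho+\rho'N\in\Z$ for every exponent $\e(\rho\tau+\rho')$ at $0$. The last condition is periodic in $N$.
\end{proof}

\section{Chains with unipotent curvatures}

\begin{thm}\label{thm:chain}
Let $P$ be a chain of period $D$ all of whose curvatures are unipotent. Let $L$ be a multiple of $D$, and let $\cR\subset(\Z/L)^2$ contain a unit multiple of every primitive vector. If the curvature of $P$ is the identity at every fraction $c/a$ with $(c,a)\in\cR$ modulo $L$, then $P$ is trivial.
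\end{thm}

The constant matrix $A^P(\tau,\infty)$ is unipotent and of finite order, so it equals $1$. Let $M$ bound the orders of the poles of the $P_j^{\pm1}$. Consider all the chains of the same rank and period that satisfy this bound, have $A^P(\tau,\infty)=1$, and have only unipotent curvatures. These are polynomial conditions on the numerators of the $P_j^{\pm1}$, so they define an affine variety $\cZ$ over $\C$.

For $P\in\cZ$ and $\Im\tau>0$, the system $A=A^P$ has the solutions
$$
Y_0(x)=\lim_{j\to\infty}A_j(x)^{-1},\qquad Y_\infty(x)=\lim_{j\to\infty}A_j(q^{-j}x).
$$
Its Birkhoff matrix is $B=Y_0^{-1}Y_\infty=\lim A_{2j}(q^{-j}x)$. The matrices $B^{\pm1}$ are elliptic in $z$, with poles of order at most $M$ on $\frac1D(\Z+\Z\tau)$. For a fixed $r\ge1$, put
$$
F_P(\tau;z_1,\dots,z_{2r})=\operatorname{tr}\big(B(z_1)B(z_2)^{-1}\cdots B(z_{2r-1})B(z_{2r})^{-1}\big).
$$

\subsection{Finiteness of the trace functions}

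\begin{prop}\label{prop:finite}
Only finitely many functions $F_P$ occur as $P$ runs over $\cZ$.
\end{prop}

\begin{proof}
Fix the points $x_i=\e(z_i)$ outside $\mu_D$. For small $|t|$, $F_P$ is a power series in $t$ whose coefficients are regular functions on $\cZ$. We show that they are constant on each irreducible component. Let $E$ be the function field of a component and let $P$ be its generic point. It is enough to show that the coefficients have norm at most $1$ for every discrete absolute value of $E$ trivial on $\C$. Fix one, and give $E(t,x)$ the Gauss norm.

\step{Step 1. The iterates are bounded.}
Let $C=G(qx)AG^{-1}$ be a companion matrix, with $G\in\GL_\nu(E(t,x))$. The roots of unity have distinct reductions. So we can specialize $t$ to one of them, keeping $G$ invertible and preserving the norms of the entries of $C$. The specialized system has unipotent curvature, hence bounded iterates. By Lemma \ref{lem:companion}, $\|C\|\le1$. Since $\det A\in\C(t,x)$, we also have $|\det C|=1$. Therefore $\|A_j^{\pm1}\|\le\|G\|\,\|G^{-1}\|$ for all $j$.

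Expand in powers of $t$, with coefficients in $E[x^{\pm1},(1-x^D)^{-1}]$, and give a series the supremum of the Gauss norms of its coefficients. The denominators $1-(t^jx)^D$ are defined over $\C$, so expansion preserves norms. Thus the $t$-adic limits $Y_0^{\pm1}$, $Y_\infty^{\pm1}$ and $B^{\pm1}$ have finite norm.

\step{Step 2. Two norms.}
For a vector $\mathbf v\in E[[t]]^\nu$ with bounded coefficients, put $\|\mathbf v\|_0=\|Y_0\mathbf v\|$ and $\|\mathbf v\|_\infty=\|Y_\infty\mathbf v\|$. Both norms are equivalent to $\|\mathbf v\|$.

For $j\in\Z$, define $Y_\infty(t^jx)$ by substituting in each factor of the infinite product. We claim that $f_j=Y_\infty(t^jx)\mathbf v$ has norm independent of $j$. The Gauss norm of an element of $E[x^{\pm1},(1-x^D)^{-1}]$ can be read from its Laurent expansion at $0$, or from that at $\infty$. Expand the coefficients of $f_j$ at $x=0$. This amounts to expanding each factor $P_i(t^lx)$ at $0$ if $l\ge0$, and at $\infty$ if $l<0$. The result is a series in $x$ and $t/x$. Replacing $x$ by $tx$ only renames its monomials, and gives the expansion of $f_{j+1}$ at $x=\infty$. This proves the claim. The same holds for $Y_0$.

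\step{Step 3. The values of $B$ are isometries.}
Write $Y_0(qx)=\sum_{i\ge0}y_i(t)x^i$. By Step 2, $\|\mathbf v\|_0=\sup_i\|y_i\mathbf v\|$. Moreover
$$
Y_\infty(q^{j+1}x)\mathbf v=Y_0(q^{j+1}x)B(x)\mathbf v=\sum_{i\ge0}q^{ji}x^iy_iB(x)\mathbf v .
$$
For large $j$, the right side has norm $\sup_i\|y_iB(x)\mathbf v\|$. To see this, take the least $i$ that attains the supremum, and a power $t^l$ whose coefficient in $y_iB\mathbf v$ attains the norm. If $jD>l$, the terms of larger index do not contribute to the coefficient of $t^{l+jDi}$, and those of smaller index have smaller norm.

Evaluation at a point $x_0\in\C^*\smallsetminus\mu_D$ does not increase norms. Hence $\|B(x_0)\mathbf v\|_0\le\|\mathbf v\|_\infty$. Symmetrically, $\|B(x_0)^{-1}\mathbf v\|_\infty\le\|\mathbf v\|_0$. So the matrix $B(x_1)B(x_2)^{-1}\cdots B(x_{2r})^{-1}$ has bounded powers. The norm on bounded series is multiplicative, so the trace of this matrix has norm at most $1$.
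\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

The group $\SL_2(\Z)$ acts on the right by $(F|\gamma)(\tau;z)=F(\gamma\tau;z/(n\tau+m))$, where $(n,m)$ is the second row of $\gamma$. We use the notation of \S\ref{subsec:dual}. We may assume that $L\ge2$.

\step{Step 1. The function $F_P$ is invariant under a subgroup of finite index.}
Let $-m/n$ be a fraction at which the curvature of $P$ is the identity. Then $A^P$ is admissible there, with $g=1$ and $u_1=1$. So the dual system is that of a single chain $P'=P'(s)$.

Take $s\in\cW$ with $\Im\tau>0$. We check that $P'\in\cZ$. Its curvatures are unipotent by Proposition \ref{prop:transfer}(2). We have $\widetilde A(\infty)=1$, because $\Phi$ and $\ve'\cdot\Phi$ have the same limit at the lower end. Finally, the product in \eqref{eq:T} consists of factors $P_i(\e(z+i\tau/D))$ with distinct $i$. At most one of them is singular at a given $z$, so the poles have order at most $M$.

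The matrices $Y_0$ and $Y_\infty$ are fixed by $\Lambda$. Hence $\Phi^{-1}Y_0$ and $\Phi^{-1}Y_\infty$ are functions of $w$ that solve the dual system. They are regular and invertible at $w=0$ and at $w=\infty$ respectively, and the first has value $1$ at $0$. So the Birkhoff matrices of $P$ and $P'$ differ by a constant right factor, and
$$
F_P(\tau;z)=F_{P'(s)}(\tau';z/\ve).
$$
This holds on an open set of $\tau$. By Proposition \ref{prop:finite} and analytic continuation, $F_P|\gamma^{-1}$ belongs to a finite set independent of $\gamma$.

The first column of $-\gamma^{-1}$ is $(-m,n)$. Choose a coset of the principal congruence subgroup $\Gamma(L)$ whose first column lies in $\cR$. We have shown that $F_P|\delta$ takes finitely many values as $\delta$ runs over the matrices of this coset with positive lower left entry. The first columns of the three elements
$$
1,\qquad\begin{pmatrix}1-L&-L\\L&1+L\end{pmatrix},\qquad\begin{pmatrix}1-L&L\\-L&1+L\end{pmatrix}
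$$
of $\Gamma(L)$ positively span $\R^2$. So every matrix of the coset acquires a positive lower left entry after right multiplication by one of them. The orbit of $F_P$ under $\Gamma(L)$ is therefore finite.

\step{Step 2. Growth at the cusps.}
Let $\gamma\in\SL_2(\Z)$ be arbitrary. Let $\Im\tau'\to\infty$ with $\Re\tau'$ bounded, and let $z/\ve$ stay at a distance bounded below from $\frac1D(\Z+\Z\tau')$. We claim that
\begin{equation}\label{eq:growth}
\|B(\tau,z)^{\pm1}\|\le\exp\big(o(\Im\tau')\big).
\end{equation}
If $n=0$, the product that defines $B^{\pm1}$ is bounded. Otherwise we may assume that $n\ge1$. Then $\ve$ tends to $0$ in a direction that becomes vertical, $|s|\sim n\Im\tau'$, and $B(z)$ is the ordered product of the $A_n(z+l\ve)$ for $l\in\Z$.

Suppose first that the line $z+\R\ve$ stays at distance at least $\eta$ from $\frac1{nD}\Z$, for a fixed $\eta>0$. The factors with $|\Im(z+l\ve)|\ge R$ contribute at most $\exp(Ce^{-2\pi R}|s|)$. Group the $O(R|s|)$ other factors into blocks of a fixed length $J$. Each block is within $o(1)$ of the $J$-th power of a value of the curvature at $-m/n$. These values are unipotent and bounded, so each block has norm at most $CJ^\nu$. Thus
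$$
\limsup|s|^{-1}\log\|B\|\le Ce^{-2\pi R}+CRJ^{-1}\log(CJ^\nu).
$$
Let $J\to\infty$ and then $R\to\infty$. This gives \eqref{eq:growth} on these lines, the argument for $B^{-1}$ being the same.

The lines within distance $\eta$ of $j/(nD)$ form an annulus in the variable $y=t'^jw$, on which $(1-y^D)^MB^{\pm1}$ is holomorphic. By the maximum principle it is bounded there by $\exp((C'\eta+o(1))|s|)$, with $C'$ independent of $\eta$. At the points under consideration $|1-y^D|$ is bounded below. Letting $\eta\to0$ proves \eqref{eq:growth}.

\step{Step 3. The function $F_P$ is constant.}
Choose one variable $z_i$. Give the others values $\rho\tau+\rho'$, with $(\rho,\rho')\in\Q^2\smallsetminus\frac1D\Z^2$. Expand in $z_i$ at a point of $\frac1D(\Z+\Z\tau)$, and let $f(\tau)$ be the coefficient of order $-l$, for some $l\ge1$.

The function $f$ is holomorphic on the upper half-plane. By Step 1 and ellipticity, it is modular of weight $-l$ for a subgroup of finite index. By \eqref{eq:growth} and Cauchy's formula, it grows subexponentially at each cusp, so it is holomorphic there. A holomorphic modular form of negative weight is zero.

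The values given to the other variables are dense. So $F_P$ has no pole in $z_i$, and being elliptic it does not depend on $z_i$. Taking all the $z_i$ equal gives $F_P=\nu$, for every $r$.

\step{Step 4. The chain is unitriangular.}
For $0\le j<D$, the matrix $B(t^{-j}x)$ tends to $P_j(x)P_{j-1}(\infty)\cdots P_0(\infty)$ as $t\to0$. By Step 3, every element of the group generated by the matrices $P_j(x)P_j(x')^{-1}$ has trace $\nu$. So every element is unipotent. By Kolchin's theorem, a constant conjugation makes this group upper unitriangular. Letting $x'\to0$, we see that all the $P_j$ are then upper unitriangular.

\step{Step 5. Fourier inversion.}
Suppose that $P$ is nontrivial. Among the positions above the diagonal where some $P_j$ has a nonzero entry, choose one closest to the diagonal, and call these entries $b_j$. This entry is additive in products of the $P_j$. Since $b_j(0)=0$, some $b_j$ has a pole.

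Let $h(i,j)$ be the coefficient of $(z-i/D)^{-l}$ in the expansion of $b_j(\e(z))$ at $i/D$. For a suitable $l\ge1$, $h$ is a nonzero function on $(\Z/D)^2$. If the curvature at $c/a$ is the identity, then
$$
\sum_{j\bmod aD}b_j\Big(\e\Big(z+\frac{jc}{aD}\Big)\Big)=0 .
$$
Taking the polar part at $z=\frac{i_0}D-\frac{j_0c}{aD}$ gives
$$
\sum_{j\bmod D}h(i_0+jc,\,j_0+ja)=0\qquad\text{for all }i_0,j_0 .
$$
By the hypothesis on $\cR$, the function $h$ has sum zero on every coset of every subgroup generated by a primitive vector. Each character of $(\Z/D)^2$ is trivial on such a subgroup. So all the Fourier coefficients of $h$ vanish, a contradiction.\qed

\section{The sets of orders that detect triviality}

\begin{thm}\label{thm:test}
Let $K$ be a finite extension of $k(q)$, with $k$ of characteristic zero, and let $S$ be a set of positive integers. The following are equivalent.
\begin{enumerate}
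\item Every system $A$ over $K(x)$ such that $S\smallsetminus V(A)$ has density zero is trivial.
\item For all positive integers $D'\mid D$, the set $\{N\in S:\gcd(N,D)=D'\}$ has positive upper density.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
We make the reduction of \S\ref{sec:reductions}. By Theorem \ref{thm:periodic}, for every sufficiently divisible $L$ there is a set $R\subset\Z/L$ with the following properties: $V(A)$ contains all large integers in the classes of $R$, and meets the other classes in a set of density zero. Two residues with the same greatest common divisor with $L$ differ by a unit factor. So (2) implies:
\begin{equation}\label{eq:units}
\text{every element of $\Z/L$ has a unit multiple in $R$.}
\end{equation}

Let $\e(\rho\tau+\rho')$ be an exponent, and take $L$ with $L\rho,L\rho'\in\Z$. By \eqref{eq:units}, there are fractions $c/N$, with $N\in V(A)$ large, such that $(c,N)$ is a unit multiple of $(1,0)$ modulo $L$. The same is true of $(0,1)$. Lemma \ref{lem:admissible} gives $\rho,\rho'\in\Z$. We may therefore assume that $A$ is admissible at some fraction $-m/n$, and that $D\mid L$.

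For every $N$, \eqref{eq:units} and Dirichlet's theorem give infinitely many primes $p$ with $Np\in V(A)$. By Lemma \ref{lem:descent}, the curvatures of $A$ at all large orders are unipotent.

Let $s\in\cW$, and suppose that some chain $P^h(s)$ is nontrivial. Take the one given by Proposition \ref{prop:transfer}(2). All its curvatures are unipotent. By \eqref{eq:denominator}, its curvature at $c/a$ is the identity whenever $(c,a)$ belongs to
$$
\cR=\{(c,a)\in(\Z/L)^2:\ an'-cn\in R\}.
$$
By \eqref{eq:units}, $\cR$ contains a unit multiple of every vector. This contradicts Theorem \ref{thm:chain}.

Hence $\widetilde A=1$ for all $s\in\cW$. By \eqref{eq:conjugate}, the curvature of $A$ is zero at every fraction in an interval to the right of $-m/n$. Every large integer is the denominator of such a fraction. So $V(A)$ is cofinite, and $A$ is trivial by Theorem \ref{thm:density}.
\end{proof}

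\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Given $D'\mid D$, we construct a nontrivial system whose curvature is zero at every large order $N$ with $\gcd(N,D)\ne D'$. Let $t^D=q$ and $\zeta_D=\e(1/D)$, and put
$$
A=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
b(x)=\sum_{j=0}^{D-1}\zeta_D^{-j}\,\frac{(t^jx)^{D'}}{1-(t^jx)^D}=\sum_lb_lx^l .
$$
The poles of $b$ lie in distinct $q$-orbits. If $y$ is rational and $y(qx)-y(x)$ has a pole on a nonzero orbit, it has at least two there. So $A$ is nontrivial.

We have $b_l=\sum_j(t^l/\zeta_D)^j$ if $l\equiv D'\pmod D$, and $b_l=0$ otherwise. When $q$ has order $N$, the upper right entry of the curvature is $N\sum_ib_{iN}x^{iN}$, and $t^N\in\mu_D$. If $b_{iN}\ne0$, then $(t^N)^i=\zeta_D$ and $iN\equiv D'\pmod D$. The first condition makes $i$ prime to $D$, and the second then gives $\gcd(N,D)=D'$. Restriction of scalars gives such a system over $\Q(q)$, hence over $K$.
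\end{proof}

\section{Generic Galois group}

Let $(M,\Sigma_q)$ be the $q$-difference module of a system. Its generic Galois group $\mathrm{Gal}(M)\subset\GL(M)$ is the stabilizer of all the $q$-difference submodules of all the tensor constructions on $M$. Every algebraic subgroup $G\subset\GL(M)$ is the stabilizer of a line in such a construction. Following \cite[\S4]{DH1}, one says that $G$ \emph{contains the curvature} at $v$ if $\Sigma_q^{\kappa_v}$ stabilizes this line modulo $\phi_v$.

\begin{cor}\label{cor:galois}
In characteristic zero, let $S$ satisfy condition (2) of Theorem \ref{thm:test}. Then $\mathrm{Gal}(M)$ is the smallest algebraic subgroup of $\GL(M)$ that contains the curvatures at almost all $v$ with $\kappa_v\in S$.
\end{cor}

\begin{proof}
The argument is that of \cite{Ka} and \cite[\S4]{DH1}. The group $\mathrm{Gal}(M)$ is the stabilizer of a $\Sigma_q$-stable line, so it contains almost all curvatures.

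Let $G$ contain the curvatures in question, and let $m$ span a line that defines $G$. The submodule $W$ generated by $m$ has a basis $m,\Sigma_qm,\Sigma_q^2m,\dots$, and all these vectors are eigenvectors of those curvatures. So the projector $\pi\in\operatorname{End}(W)$ onto the first basis vector commutes with them. By Theorem \ref{thm:test}, the submodule generated by $\pi$ is trivial. Hence $\mathrm{Gal}(M)$ fixes $\pi$ and stabilizes its image, which means that $\mathrm{Gal}(M)\subset G$.
\end{proof}

\end{document}
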